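\documentclass{article}
\title{Reducible Surgeries on Slice Knots: The Largest Correction Term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.5in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Spinc}{\mathrm{Spin^c}}
\newcommand{\D}{\mathcal{D}}

\begin{document}
\maketitle

\begin{abstract}
Bodish and DeYeso showed that a reducible surgery of positive slope on a hyperbolic slice knot has the form $L(p,1)\#Y$, where $Y$ is a homology sphere with $d(Y)=0$. We give a simpler proof, which compares the largest $d$-invariant of the surgery with two others. It uses only the unordered list of $d$-invariants, and no knot Floer homology. We also give a short derivation of their slice genus bound.
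\end{abstract}

\section{Introduction}

Let $K$ be a knot in $S^3$, and write $S^3_r(K)$ for its Dehn surgery of slope $r$. Call $r$ a \emph{reducing slope} if some embedded $2$-sphere in $S^3_r(K)$ bounds no ball. Cabling produces such slopes: for the $(p,q)$-cable of a knot $J$,
\[
S^3_{pq}(C_{p,q}(J))\cong L(p,q)\#S^3_{q/p}(J).
\]
Gonz\'alez-Acu\~na and Short predicted that nothing else does.

\begin{conjecture}[Cabling Conjecture, \cite{GS}]
A non-trivial knot with a reducing slope is a cable, and the slope is that of its cabling annulus.
\end{conjecture}

Torus knots \cite{Mos} and satellite knots \cite{Sch} satisfy the conjecture, so it is a question about hyperbolic knots. Gordon and Luecke proved that a reducing slope of a non-trivial knot is an integer, and that the surgery has a lens space summand $L(p,a)$ with $p\geq 2$ \cite{GL87,GL89}. For slice knots, Meier \cite{Mei} used the $d$-invariants of Heegaard Floer homology to exclude surgeries with three prime summands. Bodish and DeYeso then identified the lens space summand. Their theorem is the subject of this note.

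\begin{theorem}[{\cite[Theorem 1.3]{BD}}]\label{thm:main}
Let $K\subset S^3$ be a slice knot, and suppose that $S^3_{pq}(K)\cong L(p,a)\#Y$, where $L(p,a)$ is a lens space and $|H^2(Y;\Z)|=q$. Then $q=1$, $a=1$, and $d(Y)=0$.
\end{theorem}

\noindent\textbf{Remark}: The statement in \cite{BD} also assumes that $K$ is hyperbolic, that $pq$ is a reducing slope, and that $p$ and $q$ are coprime. We will not need these assumptions. As in the Gordon--Luecke theorem, $S^3$ does not count as a lens space, so $p\geq2$. The value $p=1$ is dismissed in \cite{BD} by taking $Y$ to be irreducible, in which case the slope is not reducing.

\medskip
The proof in \cite{BD} has two stages. The first sums $q$ differences of $d$-invariants, evaluated by the Ni--Wu formula, to get an identity among the knot invariants $V_k$ which forces $q=1$. The second follows a self-conjugate $\Spinc$ structure into $L(p,a)$ and examines its two possible positions. In each case it combines a relation of Lee and Lipshitz \cite{LL} with the inequality $k(p-k)\geq p-1$ for $0<k<p$.

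We take that relation and that inequality from their second stage. The new step is to apply them wherever the $d$-invariant is \emph{largest}, without first determining $q$ or locating that $\Spinc$ structure. The largest $d$-invariant of $S^3_{pq}(K)$ exceeds all the others by at least $1-\frac1{pq}$. On the other hand, a summand $L(p,a)$ places another $d$-invariant within $1-\frac1p$ of any given one. Hence $q=1$, and the case of equality gives $a=1$. This removes the whole first stage and the case analysis of the second. Conjugation plays no part, and we never need to know how the labellings of $\Spinc$ structures on the two sides correspond.

The idea of comparing unordered lists of $d$-invariants with that of $L(pq,1)$ comes from Meier \cite{Mei}. He estimates the difference between the largest and smallest entries by induction, in order to rule out two lens space summands. Doig and Wehrli \cite{DW} use the Lee--Lipshitz relation, together with the affine structure on $\Spinc$ structures, to classify lens spaces up to homology cobordism. Theorem \ref{thm:main} can also be deduced from the homomorphisms constructed by Miller Eismeier \cite{ME}. These rest on the Fourier transform of the $d$-invariants, its relation to Reidemeister torsion, and the classification of lens spaces by torsion. We use none of these results.

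Bodish and DeYeso also obtain a slice genus bound from the first stage of their proof. Since that stage is gone, we show separately that four $d$-invariants suffice for the bound. Here $g_s$ is the slice genus.

\begin{proposition}[{\cite[Corollary 1.6]{BD}}]\label{prop:genus}
Let $K\subset S^3$ be a knot with $S^3_{pq}(K)\cong Y_p\#Y_q$, where $|H^2(Y_p;\Z)|=p$ and $|H^2(Y_q;\Z)|=q$ are coprime and $p>q>1$. Then $g_s(K)\geq\frac{(p-1)(q-1)}{2}$.
\end{proposition}

The results of \cite{BD} on thickness and on multiple reducing slopes are not treated here.

\section*{Organization}

Section \ref{sec:background} collects the facts we quote, and Section \ref{sec:proofs} contains the proofs. As in \cite{BD}, slopes are positive, which can be arranged by mirroring. We work in the smooth category, and $\cong$ preserves orientation. The lens space $L(p,a)$ is $p/a$-surgery on the unknot, with $a$ coprime to $p$ and normalized by $0<a<p$.

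\section{Background}\label{sec:background}

Theorem \ref{thm:main} needs only Subsections \ref{sub:d} and \ref{sub:lens}.

\subsection{$\Spinc$ Structures and $d$-invariants}\label{sub:d}

A rational homology sphere $M$ has $|H^2(M;\Z)|$ $\Spinc$ structures. Ozsv\'ath and Szab\'o assign a rational number $d(M,\mathfrak{s})$ to each, called the correction term or $d$-invariant. Let $\D(M)$ be the unordered list of these numbers, counted with multiplicity. We use two properties \cite[Theorems 1.2 and 4.3]{OS}.

\begin{enumerate}
\item Under the identification $\Spinc(M_1\#M_2)=\Spinc(M_1)\times\Spinc(M_2)$,
\[
d(M_1\#M_2,(\mathfrak{s}_1,\mathfrak{s}_2))=d(M_1,\mathfrak{s}_1)+d(M_2,\mathfrak{s}_2).
\]
\item If $M$ and $M'$ are integer homology cobordant, then $\D(M)=\D(M')$.
\end{enumerate}

If $K$ is slice, then $n$-surgery along a concordance from $K$ to the unknot is an integer homology cobordism from $S^3_n(K)$ to $L(n,1)$. This gives the standard equality (see \cite[Section 2]{Mei})
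\begin{equation}\label{eq:slice}
\D(S^3_n(K))=\D(L(n,1)).
\end{equation}

\subsection{Lens Spaces}\label{sub:lens}

By \cite[Proposition 4.8]{OS}, the $\Spinc$ structures on $L(p,a)$ can be labelled by $\Z/p\Z$ so that, for every integer $0\leq i<p+a$,
\begin{equation}\label{eq:recursion}
d(L(p,a),i)=\frac{(2i+1-p-a)^2-pa}{4pa}-d\bigl(L(a,\,p\bmod a),\,i\bmod a\bigr).
\end{equation}
When $a=1$ the last term is $d(S^3)=0$, so
\begin{equation}\label{eq:Ln1}
d(L(n,1),k)=\frac{n-1}{4}-\frac{k(n-k)}{n}\qquad\text{for }0\leq k<n.
\end{equation}
For general $a$, the last term of Equation \ref{eq:recursion} is the same at $i$ and at $i+a$. Subtracting these two instances gives the relation of Lee and Lipshitz \cite[Section 5]{LL}:
\begin{equation}\label{eq:step}
d(L(p,a),i)-d(L(p,a),i+a)=1-\frac{2i+1}{p}\qquad\text{for }0\leq i<p.
\end{equation}

\subsection{The Invariants $V_k$}\label{sub:V}

This subsection is used only for Proposition \ref{prop:genus}. Knot Floer homology assigns integers $V_0,V_1,\dots$ to a knot $K$, and $V_k=0$ for $k\geq g_s(K)$ (\cite[Corollary 7.4]{Ras}, \cite[Proposition 2.4]{HW}). Ni and Wu \cite[Proposition 1.6]{NW} show that, for the standard affine identification of $\Spinc(S^3_n(K))$ with $\Z/n\Z$,
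\begin{equation}\label{eq:NW}
d(S^3_n(K),k)=d(L(n,1),k)-2V_{\min\{k,n-k\}}\qquad\text{for }0\leq k<n.
\end{equation}

\section{Reducible Surgeries on Slice Knots}\label{sec:proofs}

We prove Theorem \ref{thm:main} first, and then Proposition \ref{prop:genus}. The two proofs are independent.

\subsection{The Largest $d$-invariant}

The knot enters only through Equation \ref{eq:slice}, so we prove a more general statement about $3$-manifolds.

\begin{theorem}\label{thm:list}
Let $L=L(p,a)$ be a lens space, and let $Y$ be a rational homology sphere with $|H^2(Y;\Z)|=q$. If $\D(L\#Y)=\D(L(pq,1))$, then $q=1$, $a=1$, and $d(Y)=0$.
\end{theorem}

\begin{proof}
We have $k(pq-k)\geq pq-1$ for $0<k<pq$. So by Equation \ref{eq:Ln1}, one entry of $\D(L\#Y)$ equals $\frac{pq-1}{4}$, and every other entry is smaller by at least $1-\frac1{pq}$. Let $(i,\mathfrak{t})\in\Spinc(L)\times\Spinc(Y)$ realize the largest entry, where $0\leq i<p$. Comparing $(i,\mathfrak{t})$ with $(j,\mathfrak{t})$ and using additivity, we get
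\begin{equation}\label{eq:gap}
d(L,i)-d(L,j)\geq1-\frac1{pq}\qquad\text{whenever }j\not\equiv i\pmod p.
\end{equation}

Take $j=i+a$, which is allowed because $0<a<p$. By Equation \ref{eq:step},
\[
1-\frac{2i+1}{p}\geq1-\frac1{pq}.
\]
This says that $q(2i+1)\leq1$, so $q=1$ and $i=0$.

Now take $j=p-a$ in Inequality \ref{eq:gap}. Equation \ref{eq:step}, applied at the label $p-a$, gives
\[
1-\frac{2a-1}{p}=d(L,0)-d(L,p-a)\geq1-\frac1p,
\]
so $a=1$.

Finally, the largest entry is $\frac{p-1}{4}=d(L(p,1),0)+d(Y)$, so $d(Y)=0$ by Equation \ref{eq:Ln1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $K$ is slice, Equation \ref{eq:slice} gives $\D(L(p,a)\#Y)=\D(L(pq,1))$. Apply Theorem \ref{thm:list}.
\end{proof}

\subsection{The Slice Genus Bound}

Equation \ref{eq:four} below is the difference of two consecutive cases of the identity in \cite[Theorem 3.1]{BD}. We obtain it directly, without summing. The cancellation behind it appears in Fourier-transformed form in \cite{ME}.

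\begin{proof}[Proof of Proposition \ref{prop:genus}]
Put $n=pq$ and $h=\frac{(p-1)(q-1)}{2}$. Then $h$ is a positive integer and $n=2h+p+q-1$. Write $f(k)=d(S^3_n(K),k)$. The labelling is affine, so adding $p$ to a label does not change its component in $\Spinc(Y_p)$, and adding $q$ does not change its component in $\Spinc(Y_q)$. By additivity, $f$ is the sum of a $p$-periodic function and a $q$-periodic function. Therefore
\[
f(k)-f(k+q)-f(k+p)+f(k+p+q)=0.
\]

Set $k=h-1$. The four labels then lie between $0$ and $n-1$, and their distances to $\{0,n\}$ are $h-1$, $h+q-1$, $h+q$ and $h$, in that order. The expression in Equation \ref{eq:Ln1} is quadratic in $k$ with leading coefficient $\frac1n$, so its alternating sum over these labels is $\frac{2pq}{n}=2$. Equation \ref{eq:NW} now yields
\begin{equation}\label{eq:four}
V_{h-1}-V_{h+q-1}-V_{h+q}+V_h=1.
\end{equation}
If $g_s(K)\leq h-1$, all four terms on the left would vanish. Hence $g_s(K)\geq h$.
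\end{proof}

\begin{thebibliography}{Mos71}

\bibitem[BD22]{BD}
H. Bodish and R. DeYeso III, \emph{Obstructing reducible surgeries: slice genus and thickness bounds}, Michigan Math. J. (2025), doi:10.1307/mmj/20226325. Our numbering and description follow arXiv:2209.01672 (2022).

\bibitem[DW15]{DW}
M. Doig and S. Wehrli, \emph{A combinatorial proof of the homology cobordism classification of lens spaces}, arXiv:1505.06970.

\bibitem[GL87]{GL87}
C. McA. Gordon and J. Luecke, \emph{Only integral Dehn surgeries can yield reducible manifolds}, Math. Proc. Cambridge Philos. Soc. \textbf{102} (1987), 97--101.

\bibitem[GL89]{GL89}
C. McA. Gordon and J. Luecke, \emph{Knots are determined by their complements}, J. Amer. Math. Soc. \textbf{2} (1989), 371--415.

\bibitem[GS86]{GS}
F. Gonz\'alez-Acu\~na and H. Short, \emph{Knot surgery and primeness}, Math. Proc. Cambridge Philos. Soc. \textbf{99} (1986), 89--102.

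\bibitem[HW16]{HW}
J. Hom and Z. Wu, \emph{Four-ball genus bounds and a refinement of the Ozsv\'ath--Szab\'o tau invariant}, J. Symplectic Geom. \textbf{14} (2016), 305--323.

\bibitem[LL08]{LL}
D. A. Lee and R. Lipshitz, \emph{Covering spaces and $\mathbb{Q}$-gradings on Heegaard Floer homology}, J. Symplectic Geom. \textbf{6} (2008), 33--59.

\bibitem[ME22]{ME}
M. Miller Eismeier, \emph{Fourier transforms and integer homology cobordism}, arXiv:2206.07029.

\bibitem[Mei17]{Mei}
J. Meier, \emph{A note on cabled slice knots and reducible surgeries}, Michigan Math. J. \textbf{66} (2017); arXiv:1507.04562.

\bibitem[Mos71]{Mos}
L. Moser, \emph{Elementary surgery along a torus knot}, Pacific J. Math. \textbf{38} (1971), 737--745.

\bibitem[NW15]{NW}
Y. Ni and Z. Wu, \emph{Cosmetic surgeries on knots in $S^3$}, J. Reine Angew. Math. \textbf{706} (2015), 1--17.

\bibitem[OS03]{OS}
P. Ozsv\'ath and Z. Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. \textbf{173} (2003), 179--261.

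\bibitem[Ras03]{Ras}
J. Rasmussen, \emph{Floer homology and knot complements}, Ph.D. thesis, Harvard University, 2003.

\bibitem[Sch90]{Sch}
M. Scharlemann, \emph{Producing reducible $3$-manifolds by surgery on a knot}, Topology \textbf{29} (1990), 481--500.

\end{thebibliography}
\end{document}
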